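\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\ride}{\textsc{RIDe}}
\newcommand{\minmin}{\textsc{Min-Min}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Electrical Flows over Spanning Trees by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{network reconfiguration} problem, given demands must be routed along a spanning tree with as little energy as possible. Gupta, Khodabakhsh, Mortagy and Nikolova proved that their randomized edge-deletion algorithm has expected energy at most $m-n+2$ times that of the electrical flow, on any connected graph with $n$ nodes and $m$ edges. We give a short proof based on one bijection: a spanning tree with a marked edge is a two-component forest with an edge joining its components. The proof uses no matrices and does not follow the energy through the deletions. It also replaces $m-n+2$ by the size of a largest bond, which is the best possible factor against the electrical flow on every graph. Separately, we give a short proof of the same authors' guarantee for grids, with the improved constant $9/8$ of Ito et al.
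\end{abstract}

\section{Introduction}

A distribution network has more power lines than it uses at any one time. The operator opens switches until the remaining lines form a tree, and this choice determines how much power is lost as heat. Gupta, Khodabakhsh, Mortagy and Nikolova~\cite{GKMN} gave the first approximation guarantees for choosing the tree. Their main theorem \cite[Theorem~1]{GKMN} bounds the loss of an algorithm, \ride, that opens one random switch at a time. We show that this bound follows by comparing two sums term by term.

\subsection{Problem Formulation}

Let $G=(V,E)$ be a connected graph with $n\ge2$ nodes, $m$ edges and a root $r$. Each edge $e$ has an arbitrary orientation, a resistance $r_e>0$ and a conductance $c_e=1/r_e$. A \emph{demand vector} is any $d\in\mathbb R^V$ whose entries sum to zero. A flow $f\in\mathbb R^E$ is \emph{feasible} if its net inflow at each node $v$ is $d_v$. Its \emph{energy} is
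\[
\E(f)=\sum_{e\in E}r_ef(e)^2 .
\]
Each spanning tree $T$ supports exactly one feasible flow $f_T$, and the problem is to minimize $\E(f_T)$ over $T$. In~\cite{GKMN} only the root has negative demand. Our analysis of \ride\ does not need this assumption.

\subsection{Related Work}

The proof in~\cite{GKMN} updates the pseudoinverse of the Laplacian by a generalized Sherman--Morrison formula. From this it derives the change in potentials and in energy at each deletion, and then solves a recursion for the expected energy. It also quotes Foster's identity and the characterization of bridges by effective resistance.

The bound can be deduced from work on volume sampling as well. Indeed, \ride\ is the reverse iterative sampling of Derezi\'nski and Warmuth~\cite{DW}, applied to the weighted incidence matrix with the root removed. Their Theorem~2.2 finds the output distribution from Sylvester's determinant identity and a telescoping product. Their Theorem~2.6, again proved by rank-one updates, implies the factor $m-n+2$. Once the distribution is known, second moments of this kind can instead be computed from Cramer's rule and the Cauchy--Binet formula; see Avron and Boutsidis~\cite{AB} and Kassel and L\'evy~\cite{KL}. These results hold for general matrices. Our argument is a combinatorial counterpart for graphs, and it borrows the telescoping step from~\cite{DW}.

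Our other ingredients are classical, and we prove them where they are used. The description of the electrical flow as an average of tree flows, and the spanning-tree formula for effective resistance, go back to Kirchhoff~\cite{K}; see \cite[Chapter~4]{LP}. Lemma~\ref{lem:energy} is equivalent to the known two-forest formula for the Green's function; see \cite[Theorem~3]{KKW}. The relation between spanning trees and the cuts of two-forests is studied in~\cite{KKW,RSW}.

For grids with uniform resistances and demands, Gupta et al.\ proved that their \minmin\ algorithm has ratio $2+o(1)$. Ito et al.~\cite{IKKKO} improved this to $9/8+o(1)$. They split the layers at a threshold, show by a case analysis that subtree sizes in each earlier layer are within a factor of two, and maximize a convex function over a polytope. The idea of a factor-two balance is theirs. For recent algorithms and hardness results on general graphs, see Wallisch et al.~\cite{WBHK}.

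\subsection{Summary of Contributions}

\begin{itemize}
\item[(a)] \emph{A counting proof for \ride.} In Section~\ref{sec:ride} we write the energy of the electrical flow as a sum of nonnegative terms, one for each two-component spanning forest $F$. The expected energy of \ride\ is the same sum, with each term multiplied by the number of edges joining the two components. Since $F$ has $n-2$ edges, this number is at most $m-n+2$. No matrix inverse, determinant or matrix-tree theorem is needed. The count also gives the best factor for each individual graph, a refinement we have not seen stated before.

\item[(b)] \emph{One invariant for \minmin.} Section~\ref{sec:grid}, which is independent of (a), treats the other principal result of that paper \cite[Theorem~4]{GKMN}. Allowing an additive slack in the balance condition makes it hold in every layer. One quadratic inequality then replaces the recursion and polynomial sums of~\cite{GKMN}, as well as the threshold and convex maximization of~\cite{IKKKO}.
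\end{itemize}

\section{Preliminaries on Electrical Flows}\label{sec:prelim}

The \emph{electrical flow} $f_G$ is the feasible flow of least energy, so $\E(f_G)\le\E(f_T)$ for every spanning tree $T$. The \emph{effective resistance} $\Reff^G(e)$ of an edge $e=(u,v)$ is this least energy for the demand vector $\mathbf 1_v-\mathbf 1_u$.

The only fact we need is Ohm's law, in the following form. If $f$ is feasible and there are potentials $\phi\in\mathbb R^V$ with $f(e)=c_e(\phi_v-\phi_u)$ on every edge $e=(u,v)$, then
\begin{equation}\label{eq:ohm}
f=f_G\qquad\text{and}\qquad \E(f_G)=\sum_{v}d_v\phi_v .
\end{equation}
Indeed, every feasible $g$ satisfies $\sum_e r_ef(e)g(e)=\sum_{e=(u,v)}(\phi_v-\phi_u)g(e)=\sum_vd_v\phi_v$. Taking $g=f$ shows that this common value is $\E(f)$. Hence $\E(g)-\E(f)=\E(g-f)$, which is positive unless $g=f$.

\section{A Counting Proof for Randomized Edge Deletion}\label{sec:ride}

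Algorithm~\ref{alg:ride} is the algorithm of~\cite{GKMN}. That it is well defined and returns a spanning tree will be part of the proof.

\begin{algorithm}[ht]
\caption{\ride}\label{alg:ride}
\begin{algorithmic}[1]
\State $H\gets G$
\For{$j=m-n+1,\dots,1$} \Comment{$H$ has $n-1+j$ edges}
\State Delete one edge of $H$, choosing $e$ with probability $\bigl(1-c_e\Reff^H(e)\bigr)/j$
\EndFor
\State \Return $T=H$
\end{algorithmic}
\end{algorithm}

A \emph{bond} is a cut whose two sides both induce connected subgraphs. Let $\beta(G)$ be the largest number of edges in a bond of $G$.

\begin{theorem}\label{thm:ride}
For every demand vector, the tree $T$ returned by \ride\ satisfies
\[
\mathbb E[\E(f_T)]\le\beta(G)\,\E(f_G)\le(m-n+2)\,\E(f_G).
\]
\end{theorem}

\subsection{Spanning Trees and Two-Forests}

Give each edge set $A$ the weight $w(A)=\prod_{e\in A}c_e$. Let $Z(H)$ be the total weight of the spanning trees of a graph $H$, which is zero exactly when $H$ is disconnected.

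A \emph{two-forest} is a spanning forest $F$ with exactly two components. Let $U_F$ be the node set of the component not containing the root, let $d(F)=\sum_{v\in U_F}d_v$, and let $\partial F$ be the set of edges joining the two components. The sets $\partial F$ are precisely the bonds.

The rule $T=F+e$ is a bijection between the pairs $(F,e)$ with $e\in\partial F$ and the pairs $(T,e)$ with $T$ a spanning tree and $e\in T$. The whole demand of $U_F$ must pass through $e$ in $T$. Thus corresponding pairs satisfy
\begin{equation}\label{eq:bij}
w(T)=c_e\,w(F)\qquad\text{and}\qquad f_T(e)=\pm d(F),
\end{equation}
with the plus sign when $e$ points into $U_F$ and the minus sign otherwise. Each of the three proofs in this section applies~\eqref{eq:bij} once.

\begin{lemma}\label{lem:energy}
For every connected graph $G$ and demand vector $d$,
\[
Z(G)\,\E(f_G)=\sum_F w(F)\,d(F)^2,
\]
where $F$ ranges over the two-forests of $G$.
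\end{lemma}

\begin{proof}
Define $\phi_v=\frac1{Z(G)}\sum_{F:\,v\in U_F}w(F)\,d(F)$. For an edge $e=(u,v)$, only the forests with $e\in\partial F$ contribute to $\phi_v-\phi_u$, and they do so with the sign in~\eqref{eq:bij}. Since $f_T(e)=0$ when $e\notin T$,
\[
c_e(\phi_v-\phi_u)=\frac1{Z(G)}\sum_{F:\,e\in\partial F}\pm\,c_e\,w(F)\,d(F)=\sum_T\frac{w(T)}{Z(G)}\,f_T(e).
\]
As a function of $e$, the right side is an average of feasible flows, so it is feasible. Now~\eqref{eq:ohm} gives $\E(f_G)=\sum_vd_v\phi_v=\frac1{Z(G)}\sum_Fw(F)\,d(F)^2$.
\end{proof}

\begin{lemma}\label{lem:law}
\ride\ is well defined and returns each spanning tree $T$ with probability $w(T)/Z(G)$.
\end{lemma}

\begin{proof}
Suppose that the current graph $H$ is connected and has $n-1+j$ edges, and let $e=(u,v)$ be one of them. For the demand vector $\mathbf 1_v-\mathbf 1_u$, the value $d(F)^2$ is $1$ if $e\in\partial F$ and $0$ otherwise. So Lemma~\ref{lem:energy} and~\eqref{eq:bij}, applied in $H$, give
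\[
Z(H)\,c_e\Reff^H(e)=\sum_{F:\,e\in\partial F}c_e\,w(F)=\sum_{T\ni e}w(T)=Z(H)-Z(H-e).
\]
The probability assigned to $e$ is therefore
\[
\frac{Z(H-e)}{j\,Z(H)} .
\]
These numbers are nonnegative, and they sum to one because each spanning tree of $H$ omits exactly $j$ edges. They vanish when $H-e$ is disconnected, so the graph stays connected throughout.

Let $k=m-n+1$. The edges outside a given spanning tree $T$ can be deleted in $k!$ orders. For each order, the product of the probabilities telescopes to $w(T)/(k!\,Z(G))$.
\end{proof}

\subsection{Performance of \ride}

\begin{proof}[Proof of Theorem~\ref{thm:ride}]
By Lemma~\ref{lem:law} and~\eqref{eq:bij},
\[
Z(G)\,\mathbb E[\E(f_T)]=\sum_T\sum_{e\in T}w(T)\,r_e\,f_T(e)^2=\sum_F|\partial F|\,w(F)\,d(F)^2 .
\]
By Lemma~\ref{lem:energy}, the last sum is at most $\beta(G)\,Z(G)\,\E(f_G)$. Finally, $\beta(G)\le m-n+2$, because $\partial F$ contains none of the $n-2$ edges of $F$.
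\end{proof}

The factor $\beta(G)$ can be much smaller than $m-n+2$. For $t$ triangles sharing a single node, it is $2$ rather than $t+1$.

It is also tight on every graph, however the tree is chosen. Take $F$ with $|\partial F|=\beta(G)$, and put resistance $1$ on $\partial F$ and $\varepsilon$ on all other edges. Let the root supply one unit to a single node of $U_F$. Every spanning tree has energy at least $1$. On the other hand, the average of the flows $f_{F+e}$ over $e\in\partial F$ has energy at most $1/\beta(G)+n\varepsilon$. So the ratio of the optimal tree's energy to $\E(f_G)$ tends to $\beta(G)$ as $\varepsilon\to0$.

\section{A $9/8$-Approximation for Uniform Grids}\label{sec:grid}

We now turn to grids with equal resistances, scaled to be $1$, and with the root at a corner. Until the last step, all non-root demands equal $1$.

\medskip
\noindent\textbf{Notation:} In this section $n$ and $m$ are the side lengths, with $2\le n\le m$ (for $n=1$ there is only one spanning tree). The $N=nm$ nodes are the pairs $(i,j)$ with $0\le i<n$ and $0\le j<m$, and the root is $(0,0)$. The \emph{layer} $V_k$ consists of the nodes with $i+j=k$, and $S_k$ is the number of nodes with $i+j\ge k$. In a spanning tree $T$, the \emph{size} $s_v$ of a node $v$ is the number of nodes in its subtree, including $v$. The edge from $v$ to its parent carries $s_v$ units, so
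\[
\E(f_T)=\sum_{k\ge1}\ \sum_{v\in V_k}s_v^2 .
\]

\subsection{Lower bound}

We use the diagonal bound of~\cite{GKMN,IKKKO}, charging energy to nodes as in~\cite{WBHK}. Put $\Lambda=\sum_{k=1}^{n+m-2}S_k^2/|V_k|$.

\begin{lemma}\label{lem:lower}
Every spanning tree $T$ satisfies $\E(f_T)\ge\Lambda\ge\frac18N^2\ln n$.
\end{lemma}

\begin{proof}
The tree path from the root to any node with $i+j\ge k$ meets $V_k$. Hence $\sum_{v\in V_k}s_v\ge S_k$, and the Cauchy--Schwarz inequality gives $\sum_{v\in V_k}s_v^2\ge S_k^2/|V_k|$. For $1\le k<n$ we have $|V_k|=k+1\le2k$ and $S_k=N-k(k+1)/2\ge N/2$. Thus $\Lambda\ge\sum_{k=1}^{n-1}N^2/(8k)\ge\frac18N^2\ln n$.
\end{proof}

\subsection{The \minmin\ tree}

In the tree built by \minmin~\cite{GKMN}, each node of $V_k$ with $k\ge1$ has its parent in $V_{k-1}$, and two rules hold.
\begin{itemize}
\item \emph{Paths.} The subtrees rooted in $V_{n-1}$ are $n$ paths, with $m-n+1,\dots,m$ nodes.
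\item \emph{Merging.} For $k=n-1,\dots,1$, two nodes of smallest size in $V_k$ share a parent, and every other node of $V_k$ has a parent of its own.
\end{itemize}

For completeness, we check that such a tree fits in the grid. The rules define an abstract rooted tree with $|V_k|$ nodes at depth $k$. Place these nodes along $V_k$ by increasing $i$, in breadth-first order. Call $(i,j+1)$ the right neighbor of $(i,j)$, and $(i+1,j)$ its lower neighbor. If $k<n-1$, one node of $V_k$ gets both neighbors as children; the nodes before it get their right neighbors, and those after it their lower neighbors. If $n-1\le k<m-1$, every node gets its right neighbor. If $k\ge m-1$, one node is a leaf; the nodes before it get their lower neighbors, and those after it their right neighbors. So every tree edge is a grid edge.

\subsection{Approximation factor}

\begin{lemma}\label{lem:balance}
In every layer of the \minmin\ tree, if the smallest size is $\mu$, then all sizes are at most $2\mu+n$.
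\end{lemma}

\begin{proof}
For $k\ge n-1$, the sizes in $V_k$ differ by less than $n$, by the path rule. Now suppose that the claim holds for a layer with sizes $a_1\le a_2\le\dots\le a_\ell$. Merging produces the sizes $a_1+a_2+1,\ a_3+1,\dots,a_\ell+1$. All of them lie between $a_2+1$ and $2a_2+n+1$, so the claim holds for the new layer too.
\end{proof}

The following statement contains \cite[Theorem~4]{GKMN}, where the factor is $\alpha^2(2+O(1/\log n))$.

\begin{theorem}\label{thm:grid}
Consider an $n\times m$ grid with $2\le n\le m$, equal resistances and the root at a corner. Suppose that all non-root demands lie in $[d_{\min},d_{\max}]$ with $d_{\min}>0$, and let $\alpha=d_{\max}/d_{\min}$. Then the energy of the \minmin\ tree is at most $\alpha^2\bigl(\frac98+\frac8{\ln n}\bigr)$ times the optimum.
\end{theorem}

\begin{proof}
First take unit demands. We follow the usual proof of the Kantorovich inequality. Fix $k\ge1$ and let $\mu$ be the smallest size in $V_k$. By Lemma~\ref{lem:balance}, each $v\in V_k$ satisfies
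\[
(s_v-\mu)(s_v-2\mu)\le(s_v-\mu)\,n\le n\,s_v .
\]
In the \minmin\ tree the sizes in $V_k$ add up to exactly $S_k$. Summing over $v$ therefore gives
\[
\sum_{v\in V_k}s_v^2\le3\mu S_k-2\mu^2|V_k|+nS_k\le\frac98\cdot\frac{S_k^2}{|V_k|}+nS_k ,
\]
where the second inequality is $(3S_k-4\mu|V_k|)^2\ge0$. Also $\sum_{k\ge1}S_k=\sum_{(i,j)}(i+j)=N(n+m-2)/2\le Nm$. By Lemma~\ref{lem:lower}, the total energy is at most
\[
\frac98\Lambda+N^2\le\Bigl(\frac98+\frac8{\ln n}\Bigr)\Lambda ,
\]
and $\Lambda$ is at most the optimum.

For general demands, the energy of every tree lies between $d_{\min}^2$ and $d_{\max}^2$ times its energy under unit demands. The ratio therefore grows by a factor of at most $\alpha^2$.
\end{proof}

\section{Conclusions and Open Questions}

The ratio of the expected energy of \ride\ to that of the electrical flow is a weighted average of bond sizes. This explains the factor $m-n+2$, and shows that the worst-case gap between trees and the electrical flow on a graph $G$ is exactly $\beta(G)$. The count depends on the deletion probabilities telescoping. It does not address a question raised in~\cite{GKMN}: what guarantee holds if one always deletes a non-bridge edge carrying the least flow?

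\end{document}
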